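\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\DL}{\mathsf{DL}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\Ran}{\mathsf{Ran}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\To}{\Rightarrow}

\title{Companions beyond Codensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The companion of a functor is the final distributive law over it. Pous and Rot obtained it as the codensity monad of the final sequence, for functors that preserve this Kan extension, and left the finite powerset functor open. We show that every accessible functor on a locally presentable category has a companion, final among all distributive laws with no bound on their rank. On sets we prove the converse of their theorem: the companion is the codensity monad exactly when the preservation condition holds, and, trivial cases aside, exactly when the functor is polynomial. For the finite powerset functor the companion exists, but the comparison with the codensity monad is neither injective nor surjective. Under $V=L$ the existence theorem is optimal: a set functor whose final sequence does not stop at a finite stage has a companion if and only if it is accessible. Outside that class, we exhibit a functor for which the existence of a companion depends on large cardinals.
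\end{abstract}

\section{Introduction}

Coinductive proofs and definitions are often only manageable with the help of up-to techniques, which go back to Milner~\cite{Milner}. For a monotone function $b$ on a complete lattice, most such techniques lie below a single one: the greatest function $t$ with $t\circ b\le b\circ t$, called the \emph{companion}~\cite{HNDV,Pous}. It always exists, and it can always be computed from the final sequence $(b_i)$ of $b$~\cite{PW}:
\[ t(x)=\bigwedge_{x\le b_i} b_i . \]

Pous and Rot~\cite{PR} lifted this picture to coalgebra. The function $b$ becomes a functor $B$, the companion becomes a final distributive law $TB\To BT$, and the formula above becomes the codensity monad of the final sequence of $B$. Their main theorem says that this codensity monad is the companion, provided that $B$ preserves it as a right Kan extension. Polynomial functors do, which covers streams and deterministic automata. The finite powerset functor does not, which leaves out transition systems. They ask whether that functor has a companion, whether it is the codensity monad, and how it relates to the \emph{bounded} companions of~\cite{BPR}, which are final only among laws of functors of a fixed rank. We answer the three questions as instances of general results.

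\medskip

We start with existence. Every accessible functor on a locally presentable category has a companion, and so does every pair of such functors (Theorem~\ref{thm:exist}). No Kan extension has to be preserved. The companion agrees with the bounded companion of rank $\kappa$ on the $\kappa$-presentable objects.

We then determine when the companion of a set functor $B$ is the codensity monad. This happens if and only if $B$ preserves the codensity monad, and if and only if $B$ is polynomial on non-empty sets or $B1\cong 1$ (Theorem~\ref{thm:converse}). So the two facts that always hold in lattices come apart on sets. In Section~\ref{sec:pow} we make the gap explicit for finitely branching trees. Some causal operation is definable by no distributive law, and distinct elements of the companion can denote the same operation.

\medskip

It remains to ask whether accessibility is needed. Suppose that the final sequence of a set functor does not stop at a finite stage. We show that the existence of a companion then implies accessibility. This holds outright for functors with natural supports, and for all functors if $V=L$ (Theorem~\ref{thm:nec}). We do not know whether the set-theoretic assumption can be removed there. For the remaining functors, set theory cannot be avoided: Section~\ref{sec:indep} gives a non-accessible functor with a two-element final coalgebra which has a companion if $V=L$, and has none if there are arbitrarily large measurable cardinals.

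Related work and open problems are discussed in Sections~\ref{sec:rw} and~\ref{sec:fw}.

\section{Preliminaries}

We work in ZFC with a fixed Grothendieck universe. Sets, ordinals and cardinals are those of the universe. The collection $\Nat(F,G)$ of natural transformations from $F$ to $G$ may be large. We refer to~\cite{AR} for locally presentable categories and accessible functors.

\subsection{Companions and final sequences}

Let $A\colon\A\to\A$ and $B\colon\C\to\C$ be functors. The objects of $\DL(A,B)$, called \emph{laws}, are pairs of a functor $F\colon\A\to\C$ and a transformation $\rho\colon FA\To BF$. A morphism $(F,\rho)\to(F',\rho')$ is a transformation $k\colon F\To F'$ with $\rho'\circ kA=Bk\circ\rho$. A final object $(T,\tau)$ is the \emph{companion} of $(A,B)$, or of $B$ when $A=B$. The companion of a set functor $B$ is a monad, $T\emptyset$ is a final coalgebra, and the algebra that $\tau$ induces on it is the monad multiplication~\cite[Section~4]{PR}.

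The \emph{final sequence} $\bar B\colon\Ord^{\mathsf{op}}\to\C$ has $B_0=1$, $B_{i+1}=BB_i$, limits at limit ordinals, and connecting maps $B_{j,i}$. It \emph{stops at $i$} if $B_{i+1,i}$ is invertible. The companion of $B$ determines a unique $\alpha\colon T\bar B\To\bar B$ such that
\begin{equation}\label{eq:alpha}
\alpha_{i+1}=B\alpha_i\circ\tau_{B_i},
\end{equation}
and if the sequence stops at $i$ then $\alpha_i$ is the induced algebra~\cite[Lemma~6.2]{PR}. We say that \emph{the companion is the codensity monad} if $(T,\alpha)$ is a right Kan extension of $\bar B$ along itself.

\begin{theorem}[{\cite[Theorem~6.3, Lemma~9.1]{PR}}]\label{thm:PR}
If $\Ran_{\bar B}\bar B$ exists and is preserved by $B$, then $B$ has a companion and it is the codensity monad. Polynomial set functors, i.e., coproducts of representables, satisfy the hypothesis.
\end{theorem}

\subsection{Set functors}

A \emph{set functor} is an endofunctor of $\Set$. It preserves injections with non-empty domain. We write $F^X$ for the functor $Y\mapsto(FY)^X$, and $F^{(n)}$ for the $n$-fold composite. A set functor is \emph{connected} if $F1\cong 1$. Every set functor is the coproduct of its connected \emph{components}, the fibres of $F!\colon FY\to F1$. A transformation from a connected functor to a coproduct factors through one summand.

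For an infinite cardinal $\mu$, let $F_{<\mu}Y$ consist of the elements of $FY$ that come from $FK$ for some $K\subseteq Y$ with $|K|<\mu$. This defines a subfunctor, and $F$ is accessible if and only if $F=F_{<\mu}$ for some $\mu$~\cite{AP}.

We write $NX=2^{2^X}$, with $Nf(p)(g)=p(g\circ f)$. Define $\delta\colon\Id\To N$ by $\delta(x)(g)=g(x)$, and $\ev\colon N2\to 2$ by $\ev(p)=p(\id)$.

\section{Companions of accessible functors}

Let $\A$ and $\C$ be locally presentable, and let $A$ and $B$ be accessible. In this section $\kappa$ ranges over the regular cardinals such that $\A$ is locally $\kappa$-presentable and $A$ preserves $\kappa$-filtered colimits. All sufficiently large regular cardinals qualify.

Write $\A_\kappa$ for the essentially small category of $\kappa$-presentable objects, and call a transformation a \emph{$\kappa$-iso} if it is invertible on $\A_\kappa$. The $\kappa$-accessible functors $\A\to\C$ (those preserving $\kappa$-filtered colimits) are the left Kan extensions of functors on $\A_\kappa$. Hence every $F$ receives a $\kappa$-iso $F_\kappa\To F$ from a $\kappa$-accessible functor, and a transformation with $\kappa$-accessible domain lifts uniquely along any $\kappa$-iso. Let $\DL_\kappa$ be the full subcategory of $\DL(A,B)$ on the laws with a $\kappa$-accessible functor.

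\begin{lemma}\label{lem:bounded}\leavevmode
\begin{enumerate}
\item For every law $(F,\rho)$, there is a unique law on $F_\kappa$ making $F_\kappa\To F$ a morphism.
\item Morphisms with domain in $\DL_\kappa$ lift uniquely along morphisms that are $\kappa$-isos.
\item $\DL_\kappa$ has a final object $(T^\kappa,\tau^\kappa)$, the \emph{bounded companion} of rank $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $G$ is $\kappa$-accessible then so is $GA$, and if $u$ is a $\kappa$-iso then so is $Bu$. For (1), lift $F_\kappa A\To FA\To BF$ along $BF_\kappa\To BF$.

For (2), let $u\colon(F,\rho)\to(F',\rho')$ be a $\kappa$-iso, let $k'\colon(G,\sigma)\to(F',\rho')$ be a morphism with domain in $\DL_\kappa$, and let $k$ be the lift of $k'$ as a transformation. Both $\rho\circ kA$ and $Bk\circ\sigma$ lift $\rho'\circ k'A=Bk'\circ\sigma$ along $Bu$, so they are equal.

For $A=B$, item (3) is due to~\cite{BPR}. In general, $\DL_\kappa$ is equivalent to the inserter of two endofunctors of the locally presentable category $[\A_\kappa,\C]$, namely $F\mapsto((\mathsf{Lan}\,F)A)|_{\A_\kappa}$ and $F\mapsto BF$. Both are accessible, so the inserter is accessible~\cite[Theorem~2.72]{AR}. The first preserves colimits, so the inserter is cocomplete. It is therefore locally presentable, and has a final object.
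\end{proof}

The point is that raising the rank does not change a bounded companion on the objects that were already below the bound.

\begin{theorem}\label{thm:exist}
Every pair $(A,B)$ of accessible endofunctors on locally presentable categories has a companion $(T,\tau)$. For each $\kappa$, the morphism $T^\kappa\To T$ is a $\kappa$-iso.
\end{theorem}
\begin{proof}
For $\kappa\le\kappa'$ we have $\DL_\kappa\subseteq\DL_{\kappa'}$, so there is a unique morphism $T^\kappa\To T^{\kappa'}$. By Lemma~\ref{lem:bounded}(1,2), the law $(T^{\kappa'})_\kappa$ is final in $\DL_\kappa$. Hence $T^\kappa\To T^{\kappa'}$ is a $\kappa$-iso.

Every object $X$ lies in some $\A_\kappa$, so the chain $(T^\kappa X)_\kappa$ eventually consists of isomorphisms. It thus has a colimit $TX$, which every functor preserves. This defines a functor $T$, and the $\tau^\kappa$ induce $\tau\colon TA\To BT$. The colimit injections $T^\kappa\To T$ are morphisms of laws and $\kappa$-isos. By Lemma~\ref{lem:bounded}(2), each object of each $\DL_\kappa$ has exactly one morphism to $(T,\tau)$.

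Let $(F,\rho)$ be any law. By Lemma~\ref{lem:bounded}, the $F_\kappa$ form a chain of laws over $F$. Their morphisms to $T$ are compatible, by uniqueness. For each $X$ the map $F_\kappa X\to FX$ is eventually invertible, so these morphisms glue to a transformation $k\colon F\To T$. The equation $\tau\circ kA=Bk\circ\rho$ at $X$ is checked using a $\kappa$ with $X,AX\in\A_\kappa$. Any morphism $F\To T$ agrees with $k$ on every $F_\kappa$, so it equals $k$.
\end{proof}

In particular, the finite and countable powerset functors, the finite distribution functor, and all their combinations with polynomial functors have companions.

\section{Properties of the companion on sets}

In this section $B$ is any set functor with a companion $(T,\tau)$. The first lemma is a form of Lambek's lemma, in line with the view of laws as coalgebras in~\cite{BPR}.

\begin{lemma}\label{lem:lambek}
For every set functor $G$, the map $k\mapsto\tau\circ kB$ is a bijection $\Nat(G,T)\to\Nat(GB,BT)$. In particular $TX\cong\Nat(B^X,BT)$, where $t\in TX$ corresponds to
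\[ \phi_t(e)=\tau_Y(Te(t))\qquad(e\colon X\to BY). \]
\end{lemma}
\begin{proof}
Given $\phi\colon GB\To BT$, equip $G+T$ with the law $B\mathsf{inr}\circ[\phi,\tau]$. Then $[k,l]\colon G+T\To T$ is a morphism if and only if $\tau\circ lB=Bl\circ\tau$ and $\tau\circ kB=Bl\circ\phi$. By finality, the first equation means $l=\id$. Hence exactly one $k$ satisfies $\tau\circ kB=\phi$. The second claim is the case $G=(-)^X$, by the Yoneda lemma.
\end{proof}

\begin{lemma}\label{lem:N}
If $|B1|\ge 2$, there are transformations $o\colon 1\To T$ and $j\colon N\To T$, and $j$ has injective components.
\end{lemma}
\begin{proof}
Choose $s\colon 2\to B1$ and $r\colon B1\to 2$ with $rs=\id$. The element $s(0)$ is a law on the constant functor $1$, which gives $o$. Lemma~\ref{lem:lambek} provides $j$ with
\[ \phi_{j(p)}(e)=Bo_Y\bigl(s(p(r\circ B!\circ e))\bigr)\qquad(p\in NX,\ e\colon X\to BY). \]
For $g\colon X\to 2$, applying $r\circ B!$ to $\phi_{j(p)}(s\circ g)$ returns $p(g)$. So $j(p)$ determines $p$.
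\end{proof}

An accessible set functor $F$ satisfies $|FX|\le 2^{|X|}$ for large $X$. So when $|B1|\ge2$, the companion is never accessible, and differs from every bounded companion.

\section{The companion and the codensity monad}

We now prove the converse of Theorem~\ref{thm:PR} on sets. Accessibility is not assumed.

\begin{theorem}\label{thm:converse}
The following are equivalent for a set functor $B$.
\begin{enumerate}
\item $B$ has a companion, and it is the codensity monad.
\item $\Ran_{\bar B}\bar B$ exists and is preserved by $B$.
\item $B1\cong1$, or $B$ is naturally isomorphic on non-empty sets to a polynomial functor.
\end{enumerate}
\end{theorem}

The main implication is from (1) to (3). We first reduce (1) to a statement about the two-element set, and then deduce that each component of $B$ preserves powers of $2$.

\begin{lemma}\label{lem:two}
Suppose that (1) holds and $|B1|\ge2$. For each component $H$ of $B$ and each set $X$, the following map is bijective:
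\begin{equation}\label{eq:two}
\Nat(H^X,HN)\to\Set\bigl((H2)^X,H2\bigr),\qquad\phi\mapsto H\ev\circ\phi_2 .
\end{equation}
\end{lemma}
\begin{proof}
Put $E=B^X$. The universal property of $(T,\alpha)$, applied to $(-)^X$, gives $TX\cong\Nat(\bar B^X,\bar B)$. Each non-successor stage of $\bar B$ is the limit of the earlier successor stages. Restriction to successors is therefore a bijection $\Nat(\bar B^X,\bar B)\to\Nat(E\bar B,B\bar B)$. With Lemma~\ref{lem:lambek} and~\eqref{eq:alpha}, we obtain a bijection
\begin{equation}\label{eq:big}
\Nat(E,BT)\to\Nat(E\bar B,B\bar B),\qquad\phi\mapsto B\alpha\circ\phi\bar B .
\end{equation}

Let $D\colon\Ord^{\mathsf{op}}\to\Set$ have $D_0=1$ and $D_i=2$ for $i>0$, with identities between the positive stages. Transformations $GD\To D$ correspond to maps $G2\to2$, and hence to transformations $G\To N$. So $N=\Ran_DD$, with a counit $\epsilon$ that equals $\ev$ at positive stages.

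Next, $D$ is a retract of $\bar B$. Indeed, for any $x\colon1\to B1$, the coalgebra $Bx\colon B1\to BB1$ induces a cone $B1\to B_i$ whose leg at $i=1$ is the identity. Combining this cone and the maps $B_{i,1}$ with a retraction of $B1$ onto $2$, we get $s\colon D\To\bar B$ and $r\colon\bar B\To D$ with $rs=\id$. Define $s'\colon N\To T$ and $r'\colon T\To N$ by the universal properties:
\[ \alpha\circ s'\bar B=s\circ\epsilon\circ Nr,\qquad \epsilon\circ r'D=r\circ\alpha\circ Ts . \]
Then $\epsilon\circ(r's')D=r\circ\alpha\circ s'\bar B\circ Ns=\epsilon$, so $r's'=\id$. By these equations and naturality of $\phi$, the map
\begin{equation}\label{eq:small}
\Nat(E,BN)\to\Nat(ED,BD),\qquad\phi\mapsto B\epsilon\circ\phi D
\end{equation}
is a retract of~\eqref{eq:big}. On domains, the section and retraction are composition with $Bs'$ and $Br'$. On codomains, they are $\gamma\mapsto Bs\circ\gamma\circ Er$ and $\gamma\mapsto Br\circ\gamma\circ Es$. Hence~\eqref{eq:small} is bijective.

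Letting $E'$ and $H'$ range over the components of $E$ and $B$, the map~\eqref{eq:small} is a product of coproducts of maps
\[ \prod_{E'}\coprod_{H'}\Nat(E',H'N)\to\prod_{E'}\coprod_{H'}\Set(E'2,H'2). \]
Each $\Nat(E',H'N)$ contains a constant transformation, since $N\emptyset\neq\emptyset$. So each of the individual maps is bijective. Take $E'=H^X$ and $H'=H$.
\end{proof}

\begin{lemma}\label{lem:rep}
Let $H$ be a connected set functor such that~\eqref{eq:two} is bijective for all $X$. Then $H$ is representable on non-empty sets.
\end{lemma}
\begin{proof}
Suppose first that $|H2|=1$. Then $\Nat(H,HN)$ is a singleton, so $H\delta=Hz$ for a constant transformation $z\colon\Id\To N$. For $Y\neq\emptyset$, the injection $H\delta_Y$ thus factors through $H1$, and $HY\cong1$.

Now let $|H2|\ge2$. We claim that $\pi=\langle H\pi_i\rangle_i\colon H(2^I)\to(H2)^I$ is bijective for every set $I$. This is clear for $I=\emptyset$, so let $I\ne\emptyset$. Let $0\colon2\to2$ be the constant map. As $H0$ factors through $H1$, some $b\in H2$ differs from $b_0=H0(b)$. Put $Y=I\times2$, and define $e\in(HY)^I$ by $e_i=H(z\mapsto(i,z))(b)$. Let $f_i\colon Y\to2$ send $(i,z)$ to $z$ and everything else to $0$. The tuple $v_i=H^If_i(e)$ has $b$ at position $i$ and $b_0$ elsewhere, so the $v_i$ are distinct.

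Define $q\colon NY\to2^I$ by $q(p)=(p(f_i))_i$. For $\phi\colon H^I\To HN$, put $k(\phi)=Hq(\phi_Y(e))$. Since $\pi_i\circ q=\ev\circ Nf_i$, naturality gives
\[ H\pi_i(k(\phi))=H\ev(\phi_2(v_i)). \]
The right-hand sides can be prescribed freely, because~\eqref{eq:two} is surjective. So $\pi$ is surjective.

For injectivity, choose $m\colon(H2)^I\to I$ with $m(v_i)=i$. For $e'\in(HY')^I$, define
\[ u_{e'}\colon2^I\to NY',\qquad u_{e'}(w)(f)=w\bigl(m(H^If(e'))\bigr). \]
Each $d\in H(2^I)$ gives a natural transformation $\phi^d(e')=Hu_{e'}(d)$. Its image under~\eqref{eq:two} is $v\mapsto H\pi_{m(v)}(d)$, so $\pi(d)$ determines $\phi^d$. Moreover $q\circ u_e=\id$, so $k(\phi^d)=d$. This proves the claim.

The rest is the classical argument that product-preserving set functors are representable (cf.~\cite{Trnkova}). Each operation $g\colon2^I\to2$ acts on $H2$ as $Hg\circ\pi^{-1}$, and this respects projections and composition. So $H2$ is an algebra for the monad $N$. Since $2^{(-)}\colon\Set^{\mathsf{op}}\to\Set$ is monadic, $H2\cong2^J$ for some set $J$, with pointwise operations. Thus $H(2^I)\cong(2^I)^J$, naturally with respect to all maps between powers of $2$. Every non-empty set is a retract of such a power, so the natural isomorphism extends to all non-empty sets.
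\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Theorem~\ref{thm:PR} gives (2)$\Rightarrow$(1). If $B1=\emptyset$, then $B$ is the empty polynomial functor. If $B1\cong1$, then $\bar B$, $B\bar B$ and both Kan extensions are constantly $1$. In these two cases all three conditions hold, so let $|B1|\ge2$.

Lemmas~\ref{lem:two} and~\ref{lem:rep} give (1)$\Rightarrow$(3). For (3)$\Rightarrow$(2), let $B$ agree with a polynomial functor $B'$ on non-empty sets. A coalgebra $1\to B'1$ gives a cone from $1$ to the final sequence of $B'$. So all stages of that sequence, and all values of its codensity monad, are non-empty. Hence $B$ and $B'$ have the same final sequence and agree on the values of the codensity monad. As $B'$ preserves this Kan extension, so does $B$.
\end{proof}

\section{The finite powerset functor}\label{sec:pow}

Let $P$ be the finite powerset functor. It has a companion $T$ by Theorem~\ref{thm:exist}. Let $C=\Ran_{\bar P}\bar P$, so that $CX=\Nat(\bar P^X,\bar P)$. By Theorem~\ref{thm:converse}, the comparison $\hat\alpha\colon T\To C$ is not invertible. We show that it fails in both directions, already for unary operations.

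By~\cite{Worrell}, $Z=P_{\omega+\omega}$ is the final coalgebra, and $P_{i,\omega}$ is injective for $i\ge\omega$. We identify $Z$ with $PZ$. The projections $\pi_i\colon Z\to P_i$ are surjective for finite $i$. It follows that an element of $C1$ is determined by its component at $Z$. We call these components \emph{causal operations}. Define $c_n\in Z$ by $c_0=\emptyset$, $c_{n+1}=\{c_n\}$ and $c_\omega=\{c_\omega\}$.

As in~\cite[Section~9.2]{PR}, a map $Z\to Z$ is \emph{definable by a distributive law} if it equals $a\circ k_Z$, where $k\colon\Id\To G$ is natural and $a\colon GZ\to Z$ is induced by a law $\rho\colon GP\To PG$.

\begin{proposition}
Some causal operation $Z\to Z$ is not definable by a distributive law. In particular, $\hat\alpha_1$ is not surjective.
\end{proposition}
\begin{proof}
Let $\gamma=a\circ k_Z$ be definable. Then $\gamma(\{z\})=a[\rho_Z(k_{PZ}\{z\})]$. By naturality along $z\colon1\to Z$, this is an image of the finite set $\rho_1(k_{P1}\{*\})$. So the sizes of the sets $\gamma(\{z\})$ are bounded.

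We construct a causal operation without this property. Define heights $h_i\colon P_i\to\omega+1$ by $h_0=0$, by $h_{i+1}(x)=\sup_{y\in x}(h_i(y)+1)$ for finite $i$, and by $h_i=\sup_{n<\omega}h_n\circ P_{i,n}$ for infinite $i$. Then $h_i\circ P_{l,i}=\min(h_l,i)$ for $i\le l$. Put $d_n=\{c_n,\dots,c_{2n}\}$ and $d_\omega=\{c_\omega\}$. We have $\pi_i(d_n)=\pi_i(d_\omega)$ whenever $n\ge i$. Hence $\gamma_i(x)=\pi_i(d_{h_i(x)})$ is natural in $i$. Its component at $Z$ sends the singleton $c_n$, for $n\ge1$, to $d_n$, which has $n+1$ elements.
\end{proof}

\begin{proposition}\label{prop:noninj}
The map $\hat\alpha_1$ is not injective, and there is no isomorphism of monads between $T$ and $C$.
\end{proposition}
\begin{proof}
Take $j$ from Lemma~\ref{lem:N} with $s(0)=\emptyset$, and let $a\colon TZ\to Z$ be the induced algebra. Then $a(j(p))=c_{p(\chi)}$ for $p\in NZ$, where $\chi\colon Z\to2$ tests non-emptiness. By Lemma~\ref{lem:lambek} there are $t,t'\in T1$ with $\phi_t(\emptyset)=\phi_{t'}(\emptyset)=\emptyset$ and, for $S\ne\emptyset$,
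\[ \phi_t(S)=\{j(\delta y),\,j(\neg\delta y)\mid y\in S\},\qquad\phi_{t'}(S)=\{j(0),j(1)\}. \]
They are distinct because $j$ is injective. On $Z$, both send $\emptyset$ to $\emptyset$ and everything else to $\{c_0,c_1\}$. Hence $\hat\alpha_1(t)=\hat\alpha_1(t')$.

For any monad $M$, the set $M1$ acts on $M\emptyset$ by substitution. For $T$ and $C$, these are the actions on $Z$ considered above. The action is faithful for $C$ and not for $T$.
\end{proof}

\section{Necessity of accessibility}

A set functor $B$ has \emph{natural supports} if there is a natural transformation $\supp$ from $B$ to the powerset functor such that each $c\in BY$ comes from $B(\supp\,c)$. Polynomial, powerset and distribution functors are examples.

\begin{theorem}\label{thm:nec}
Let $B$ be a set functor whose final sequence does not stop at a finite stage. Suppose that $B$ has natural supports, or that $V=L$. Then $B$ has a companion if and only if it is accessible.
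\end{theorem}

The condition on the final sequence implies $|B1|\ge2$. It holds for every faithful functor with $|B1|\ge2$, since faithful functors reflect injections. We need two lemmas, the first of which uses no set-theoretic assumption.

\begin{lemma}\label{lem:prefix}
Suppose that $B$ has a companion and that its final sequence does not stop at a finite stage. For every infinite cardinal $\theta$, there is an infinite $\lambda$ with $\lambda^\theta=\lambda$ and $|B\lambda|\le\lambda$.
\end{lemma}
\begin{proof}
Put $K=B1$, and let $z\colon K\to K$ be constant. For every $n$ we have $B^{(n)}z\ne\id$, as otherwise $B_{n+1,n}=B^{(n)}!$ would be invertible. Let $Y=\coprod_{\zeta<\theta,\,n<\omega}B^{(n)}K$, with injections $\iota_{\zeta,n}$, and fix $y\colon1\to Y$. For $\xi<\theta$, define $e_\xi\colon Y\to BY$ by
\[ e_\xi\circ\iota_{\zeta,n+1}=B\iota_{\zeta,n},\qquad
e_\xi\circ\iota_{\zeta,0}=\begin{cases}By&\text{if }\zeta=\xi,\\ By\circ z&\text{otherwise.}\end{cases} \]
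Let $G_n=(B^{(n)})^Y$, so that $G_{n+1}=G_nB$. For words $w\in\theta^n$, define $g_w\in G_nY$ by $g_\varepsilon=\id_Y$ and $g_{w\xi}=G_ne_\xi(g_w)=B^{(n)}e_\xi\circ g_w$. By induction, $g_w\circ\iota_{\zeta,n+m}=B^{(n)}\iota_{\zeta,m}$. So $B^{(n+1)}!\circ g_{w\xi}\circ\iota_{\zeta,n}$ is the identity if $\zeta=\xi$, and is $B^{(n)}z$ otherwise. For fixed $w$, the $g_{w\xi}$ therefore lie in distinct components of $G_{n+1}$.

Let $W_w=\{k_Y(g_w)\mid k\colon G_n\To T\}$. This is a subset of $TY$, non-empty by Lemma~\ref{lem:N}. We claim that
\[ |W_w|\ge\prod_{\xi<\theta}|BW_{w\xi}| . \]
For each $v\in W_{w\xi}$, choose $k^{\xi,v}\colon G_{n+1}\To T$ sending $g_{w\xi}$ to $v$. Given elements $d_\xi\in BW_{w\xi}$, define $\phi\colon G_nB\To BT$ on the component of $g_{w\xi}$ by
\[ \phi(x)=B\bigl(v\mapsto k^{\xi,v}(x)\bigr)(d_\xi), \]
and on the remaining components by the formula for $\xi=0$. Let $k\colon G_n\To T$ correspond to $\phi$ by Lemma~\ref{lem:lambek}. Then $\tau_Y(Te_\xi(k_Y(g_w)))=\phi(g_{w\xi})$, which is the image of $d_\xi$ under the injection $BW_{w\xi}\to BTY$. So $k_Y(g_w)\in W_w$ determines every $d_\xi$, and the claim follows.

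Choose $w$ with $\nu=|W_w|$ least, and put $\lambda=|B\nu|^\theta\ge2^\theta$. The claim gives $\lambda\le\nu$, so $|B\lambda|\le|B\nu|\le\lambda$.
\end{proof}

The second lemma is combinatorial. Fix an infinite regular cardinal $\mu$ and a function $c$ with domain $\mu^Y$. Call a set \emph{light} if it has fewer than $\mu$ elements. A set $K\subseteq Y$ \emph{controls} a family $\mathcal F\subseteq\mu^Y$ if $c(f)=c(g)$ whenever $f,g\in\mathcal F$ agree on $K$. The \emph{width} of $\mathcal F$ is the size of the image of the evaluation map $Y\to\mu^{\mathcal F}$.

\begin{lemma}\label{lem:control}
Assume $V=L$. If each family of width at most $\mu$ is controlled by a light set, then so is $\mu^Y$.
\end{lemma}
\begin{proof}
We use two consequences of $V=L$. The first is GCH, so $\mu^{<\mu}=\mu$ and $\mu^\mu=\mu^+$. The second is that every uniform ultrafilter on an infinite cardinal $\nu$ is regular: it has $\nu$ members such that each point lies in only finitely many of them~\cite{Donder}.

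\emph{The case $Y=\mu^+$.} Write $f|D$ for the map equal to $f$ on $D$ and to $0$ elsewhere. Fodor's lemma on the ordinals of cofinality $\mu$, together with $\mu^{<\mu}=\mu$, gives the following.
\begin{quote}
$(\ast)$ If a light $L_\alpha\subseteq\alpha$ and $\xi_\alpha<\mu$ are given for all sufficiently large $\alpha<\mu^+$, then $(L_\alpha,\xi_\alpha)$ is constant on an unbounded set.
\end{quote}
For each $\alpha<\mu^+$, the maps of the form $f|\alpha$ are controlled by a light subset of $\alpha$. By $(\ast)$, one light set $K$ controls all maps that vanish outside a bounded set. It suffices to show $c(f)=c(f|K)$ for an arbitrary $f$.

We use an Ulam matrix~\cite{Ulam}. Choose injections $u_\beta\colon\beta+1\to\mu$ for $\beta<\mu^+$, and put $D_{\alpha,\xi}=\{\beta\ge\alpha\mid u_\beta(\alpha)<\xi\}$. Fix $\alpha>\sup K$. The maps $f|(M\cup D_{\alpha,\xi})$, for $M\subseteq\alpha$ and $\xi\le\mu$, form a family of width at most $\mu$ that contains $f$. A light set controlling it is contained in $L_\alpha\cup D_{\alpha,\xi_\alpha}$, for some $\xi_\alpha<\mu$ and some light $L_\alpha$ with $K\subseteq L_\alpha\subseteq\alpha$. By $(\ast)$, there are a light $M\supseteq K$, an ordinal $\xi<\mu$ and a set $J$ of size $\mu$ such that
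\[ c(f)=c\bigl(f|(M\cup D_{\alpha,\xi})\bigr)\qquad(\alpha\in J). \]
Each $\beta$ lies in at most $|\xi|$ of the sets $D_{\alpha,\xi}$. So these maps, together with $f|M$, form a family of width at most $\mu^{<\mu}=\mu$. A light set controlling that family misses $D_{\alpha,\xi}$ for some $\alpha\in J$. Hence $c(f)=c(f|M)=c(f|K)$.

\emph{The general case.} A family of at most $\mu$ maps has width at most $\mu^+$. It is therefore controlled by a light set: apply the hypothesis or the first case to the corresponding quotient of $Y$, and choose representatives.

The sets controlling $\mu^Y$ are closed under supersets and finite intersections. Suppose that none is light. Then they extend, with the complements of the light sets, to an ultrafilter. It is uniform on a member of least size, and that size is at least $\mu$. So it has members $E_\xi$, for $\xi<\mu$, with each point in only finitely many. No $Y\setminus E_\xi$ controls $\mu^Y$, so there are $f_\xi,g_\xi$ that agree outside $E_\xi$ and have $c(f_\xi)\neq c(g_\xi)$. A light set controls the family of all these maps. It misses some $E_\xi$, a contradiction.
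\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
One direction is Theorem~\ref{thm:exist}. For the other, let $B$ have a companion, and take $\theta$ and $\lambda$ as in Lemma~\ref{lem:prefix}.

Suppose that $B$ has natural supports. If some support had size at least $\lambda$, then by naturality every non-empty subset of $\lambda$ would be the support of an element of $B\lambda$. This contradicts $|B\lambda|\le\lambda$, so $B=B_{<\lambda}$.

Now suppose $V=L$. Then $\mu=\operatorname{cf}\lambda$ satisfies $\mu>\theta$ and $\lambda^{<\mu}=\lambda<\lambda^\mu$. We first show that $B\mu=B_{<\mu}\mu$, by an almost disjointness argument in the style of~\cite{Koubek}. Let $c\in B\mu$. For $s\colon\mu\to\lambda$, let $\hat s\colon\mu\to\lambda^{<\mu}$ send $\xi$ to the restriction of $s$ to $\xi$. By counting, there are $s\ne s'$ with $B\hat s(c)=B\hat s'(c)$. Let $r$ invert $\hat s$ on its image and be $0$ elsewhere. Then $c=B(r\hat s')(c)$, and $r\hat s'$ has light image.

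It follows that for any $Y\neq\emptyset$ and $c\in BY$, the function $f\mapsto Bf(c)$ on $\mu^Y$ satisfies the hypothesis of Lemma~\ref{lem:control}. Let $K$ be a non-empty light set controlling $\mu^Y$, let $p\colon Y\to Y$ be a retraction onto $K$, and put $R_\mu(c)=Bp(c)$. Then $R_\mu(c)\in B_{<\mu}Y$, and
\[ Bf(R_\mu(c))=Bf(c)\qquad\text{for all }f\colon Y\to\mu . \]
These two properties determine $R_\mu(c)$. Indeed, any two elements of $B_{<\mu}Y$ are fixed by a common retraction onto a light set, and this retraction factors through $\mu$. Taking $R_\mu$ to be the identity on $B\emptyset$, we thus obtain a natural transformation $R_\mu\colon B\To B$ with image $B_{<\mu}$.

As $\theta$ varies, $\mu$ is unbounded. If $B$ is not accessible, the $B_{<\mu}$ are proper subfunctors with union $B$, so the collection of distinct $R_\mu$ is large. Composing with $B(j\delta)$, which is injective on non-empty sets, shows that $\Nat(B,BT)$ is large. But it is in bijection with the set $T1$, by Lemma~\ref{lem:lambek}.
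\end{proof}

\section{A companion that depends on large cardinals}\label{sec:indep}

Let $UY$ consist of the uncountable subsets of $Y$ and one further element $*$. Put $Uf(A)=f[A]$ if this set is uncountable, and let $Uf$ take the value $*$ in all other cases. In this section $B=1+U$. This functor is not accessible. Its final sequence stops at $1$, with a two-element final coalgebra.

\begin{theorem}\label{thm:indep}
The functor $1+U$ has a companion if $V=L$. It has no companion if there are arbitrarily large measurable cardinals.
\end{theorem}

For the positive part we bound the transformations out of powers of $U$. This rests on a small index property.

\begin{lemma}\label{lem:sip}
Suppose that there is no measurable cardinal. Every subgroup $\Gamma$ of countable index in $G=\Sym(\omega)^S$ contains the pointwise stabiliser of a finite subset of $S\times\omega$.
\end{lemma}
\begin{proof}
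The group $\Sym(\omega)$ has ample generics, and hence so do its countable powers. In a Polish group with ample generics, subgroups of countable index are open~\cite{KR}. This settles the case of countable $S$.

In general, let $G_D$ consist of the elements that are trivial outside $D\subseteq S$, and consider the ideal $\mathcal I=\{D\mid G_D\subseteq\Gamma\}$. A \emph{$D$-involution} is an element of $G_D$ whose coordinates in $D$ are fixed-point-free involutions. These generate $G_D$, since every permutation of $\omega$ is a product of four conjugates of any given permutation with infinite support~\cite{Bertram}.

Let $D_m$, for $m<\omega$, be disjoint, and let $g_m$ be a $D_m$-involution. Fix one fixed-point-free involution $\sigma$, and write the coordinate of $g_m$ at $s\in D_m$ as $x_s\sigma x_s^{-1}$. The assignment $(\sigma_m)_m\mapsto(x_s\sigma_mx_s^{-1})_{m,\,s\in D_m}$ defines a homomorphism $\Sym(\omega)^\omega\to G$. The preimage of $\Gamma$ is open. So for all large $m$, both $g_m$ and $\prod_{n\ge m}g_n$ belong to $\Gamma$.

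Consequently there is no infinite disjoint family outside $\mathcal I$, and $\mathcal I$ is closed under countable unions. The quotient of the powerset of $S$ by $\mathcal I$ is thus finite. Each of its atoms gives a countably complete ultrafilter, which must be principal. So $\mathcal I$ contains the complement of a finite set $D$. Apply the countable case to $\Gamma\cap G_D$.
\end{proof}

Call a set functor $F$ \emph{tame} if $F\emptyset$ is countable and, for each $Y$, the maps $Ff$ with $f\colon Y\to\omega$ are jointly injective.

Fix a tame $F$ and a set $S$, and write $K_S=S\times K$. A \emph{cover} is a surjection $K_S\to K'_S$ over $S$. For infinite $K$, every map from $K_S$ to a countable set factors through a cover $K_S\to\omega_S$. So such covers separate the elements of $FK_S$. For uncountable $K$, let $A^K=(\{s\}\times K)_{s\in S}\in U^S(K_S)$. Every element of $U^SY$ is an image of $A^K$, provided that $0<|Y|\le|K|$.

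Let $\phi\colon U^S\To UF$. As $F\emptyset$ is countable, $\phi$ sends the tuple $(*)_s$ to $*$. If $\phi$ is not constantly $*$, then $\Psi_K=\phi(A^K)$ is an uncountable subset of $FK_S$ for all large $K$, and we only consider such $K$. By naturality, covers $K_S\to K'_S$ map $\Psi_K$ onto $\Psi_{K'}$. For a cover $h\colon K_S\to\omega_S$, the set
\[ \Omega=Fh[\Psi_K]\subseteq F\omega_S \]
is countable, because $U^Sh(A^K)=(*)_s$. It depends neither on $K$ nor on $h$, since any two covers of $\omega_S$ can be completed to a commuting square of covers. In particular, covers $\omega_S\to\omega_S$ map $\Omega$ onto itself. If $\phi$ is constantly $*$, we put $\Psi_K=\Omega=\emptyset$.

\begin{lemma}\label{lem:tame}
Assume $V=L$. Then $\phi$ is determined by $\Omega$. Moreover, there is a countable $D\subseteq S$ such that $\phi(A)$ depends only on $(A_s)_{s\in D}$.
\end{lemma}
\begin{proof}
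We may assume that $\phi$ is not constant. Say that $E$ \emph{supports} an element $p$ of $\Omega$ or $\Psi_K$ if $Ff(p)=Ff'(p)$ for all covers $f,f'$ onto $\omega_S$ that agree on $E$.

\emph{Step 1: each $q\in\Omega$ has a finite support.} Take a cover $h\colon\omega_S\to\omega_S$ with infinite fibres, and $q'\in\Omega$ with $Fh(q')=q$. The orbit of $q'$ under $\Sym(\omega)^S$ is countable. By Lemma~\ref{lem:sip}, $q'$ is fixed by the pointwise stabiliser of a finite set $E$. If covers $f,f'$ agree on $h[E]$, then $fh$ and $f'h$ have infinite fibres and agree on $E$. So $f'h=fh\sigma$ for some $\sigma$ in that stabiliser, and $Ff'(q)=Ff(q)$.

\emph{Step 2: each $p\in\Psi_K$ has a finite support.} For $q\in\Omega$ and any map $g\colon\omega_S\to\omega_S$ over $S$, put $g\cdot q=Fg'(q)$, where $g'$ is a cover that agrees with $g$ on a finite support of $q$. This is independent of the choices, and $(gk)\cdot q=g\cdot Fk(q)$ for covers $k$.

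Identify maps $K_S\to\omega$ with maps $K_S\to\omega_S$ over $S$. Each has the form $gh$ for a cover $h\colon K_S\to\omega_S$, and we put $c(gh)=g\cdot Fh(p)$. This is well defined, because any two such covers factor through a third. A family of countable width factors through a single $h$, so it is controlled by a finite set, by Step~1. By Lemma~\ref{lem:control} with $\mu=\omega$, one finite set controls all maps. It supports $p$, since $c(f)=Ff(p)$ for covers $f$.

\emph{Step 3: $\Omega$ determines $\phi$.} Let $\phi'$ have the same $\Omega$, and let $p\in\Psi_K$ have finite support $E$. Choose a cover $h\colon K_S\to\omega_S$ with a section $\sigma$ such that $\sigma h$ is the identity on $E$. Take $p'\in\Psi'_K$ with $Fh(p')=Fh(p)$, a finite support $E'$ of $p'$, and a cover $g\colon K_S\to K_S$ that agrees with $\sigma h$ on $E'$.

Given a cover $f\colon K_S\to\omega_S$, choose a cover $k$ that agrees with $f\sigma$ on $h[E\cup E']$. Then $kh$ agrees with $f$ on $E$ and with $fg$ on $E'$, so
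\[ Ff(p)=F(kh)(p)=F(kh)(p')=Ff(Fg(p')). \]
Hence $p=Fg(p')\in\Psi'_K$. By symmetry $\Psi_K=\Psi'_K$ for all large $K$, so $\phi=\phi'$.

\emph{Step 4: countable dependence.} Choose a countable $D$ such that $D\times\omega$ supports every element of $\Omega$. Then $D\times K$ supports every element of $\Psi_K$, again because two covers factor through a third. Let
\[ u\colon K_S\to(D\times K)+((S\setminus D)\times\omega) \]
be the identity on $D\times K$ and a cover on the rest. Every cover onto $\omega_S$ agrees on $D\times K$ with one that factors through $u$, so $Fu$ is injective on $\Psi_K$. Thus $Fu[\Psi_K]$ is uncountable, and equals $\phi(U^Su(A^K))$. The tuple $U^Su(A^K)$ comes from $U^S(D\times K)$. By naturality, every element of $Fu[\Psi_K]$ comes from $F(D\times K)$.

Any two maps $f,f'\colon K_S\to\omega$ factor through a common such $u$. So if they agree on $D\times K$, then $Ff$ and $Ff'$ agree on $\Psi_K$. By tameness, the same holds for maps into any set $Y$. For $Y\neq\emptyset$ and large $K$, two tuples in $U^SY$ that agree on $D$ are the images of $A^K$ under two such maps. So $\phi$ takes the same value on them.
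\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Assume $V=L$. For tame $F$, put $\Phi F(X)=\Nat(B^X,BF)$. The components of $B^X$ are the functors $U^S$ for $S\subseteq X$, and a transformation sends each of them to $1$ or to $UF$. By the first part of Lemma~\ref{lem:tame}, $\Phi F(X)$ is small. By the second part, distinct elements of $\Phi F(X)$ differ at some $e\colon X\to BY$ with countable image. They are therefore separated by a map $X\to\omega$. As $\Phi F(\emptyset)\cong BF\emptyset$, the functor $\Phi F$ is tame. The Yoneda lemma gives $\Nat(G,\Phi F)\cong\Nat(GB,BF)$ for every set functor $G$.

Form the final sequence of $\Phi$, with $T_0=1$, $T_{i+1}=\Phi T_i$ and pointwise limits. All $T_i$ are tame, since the separation property passes to limits and $T_i\emptyset\cong B_i$.

We claim that $T_{\omega_1+1}\To T_{\omega_1}$ is injective. Two transformations that send a component $U^S$ to different summands already differ in $T_1$. So consider distinct $\phi,\phi'\colon U^S\To UT_{\omega_1}$. For some $i<\omega_1$, the projection $\pi\colon T_{\omega_1}\To T_i$ is injective on the countable set $\Omega\cup\Omega'$. Since covers separate elements, $\pi$ is also injective on $\Psi_K\cup\Psi'_K$. As $\Psi_K\neq\Psi'_K$ for large $K$, we get $U\pi\circ\phi\neq U\pi\circ\phi'$. The difference is thus visible in $T_{i+1}$, which proves the claim.

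The functors $B$ and $\Phi$ preserve injections, so from $\omega_1$ on the $T_i$ form a descending chain of subfunctors. Let $T$ be their intersection. For each $Y$ we have $TY=T_iY$ for all large $i$. Hence $\Phi T=\bigcap_i\Phi T_i\cong T$, and this isomorphism transposes to a law $\tau\colon TB\To BT$.

Let $(G,\rho)$ be any law. A transformation $G\To T$ is the same as a cone $(k_i\colon G\To T_i)_i$. It is a morphism of laws exactly when each $k_{i+1}$ is the transpose of $Bk_i\circ\rho$. By transfinite recursion there is exactly one such cone. So $(T,\tau)$ is the companion.

Now assume that there are arbitrarily large measurable cardinals. For measurable $\nu$ and $A\subseteq Y$, let $\psi_\nu(A)\subseteq NY$ be the set of $\nu$-complete ultrafilters on $Y$ that contain $A$. This set is countable if and only if $A$ is. Moreover $Nf[\psi_\nu(A)]=\psi_\nu(f[A])$, as one sees using a section of $A\to f[A]$. So $\psi_\nu$ defines a transformation $U\To UN$. For $\nu<\nu'$, the set $\psi_\nu(\nu)$ contains a non-principal ultrafilter and $\psi_{\nu'}(\nu)$ does not. If there were a companion, the transformations $1+(Uj\circ\psi_\nu)$ would form a large subcollection of $\Nat(B,BT)\cong T1$, which is impossible.
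\end{proof}

\section{Related Work}\label{sec:rw}

Pous and Rot~\cite{PR} introduced the categorical companion and proved Theorem~\ref{thm:PR}, also for pairs of functors. Their theorem does not require local presentability, so it is not formally contained in Theorem~\ref{thm:exist}. On sets, Theorem~\ref{thm:converse} describes its exact scope. It extends their observation that the finite powerset functor violates the preservation condition, and shows that the conclusion fails together with the hypothesis.

The closest work on existence is that of Basold, Pous and Rot~\cite{BPR}. The companions they construct for accessible functors are the bounded ones of Lemma~\ref{lem:bounded}(3). Finality among all laws was still listed as open for the finite powerset functor in~\cite[Section~13]{PR}. Theorem~\ref{thm:exist} adds that the bounded companions stabilise objectwise, and that the resulting law is final.

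Pous, Rot and Turkenburg~\cite{PRT} use transformations over the final sequence in place of distributive laws to justify corecursion up-to. Section~\ref{sec:pow} shows that they give strictly more operations on finitely branching trees. For streams, the companion captures the equivalence of open terms under all closed substitutions~\cite{BBLR}. Proposition~\ref{prop:noninj} shows that for the finite powerset functor it is finer. This is reminiscent of the incompleteness of de Simone's bisimulations for open terms~\cite{deSimone}.

\section{Future work}\label{sec:fw}

The main question left open is whether Theorem~\ref{thm:nec} holds without $V=L$ for functors that lack natural supports. The proof uses only GCH and the regularity of uniform ultrafilters. Theorem~\ref{thm:indep} does not settle this question, because the final sequence of $1+U$ stops at once.

For the finite powerset functor, it would also be useful to describe the image of the companion in the codensity monad. Section~\ref{sec:pow} shows that a definable operation has uniformly bounded branching on singletons. We do not know whether conditions of this kind characterise the definable operations among the causal ones.

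\end{document}
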